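# Heat conduction in chains of non-locally coupled harmonic oscillators: exact size dependence beyond the mean-field limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a chain of $N$ harmonic oscillators whose couplings decay with distance as $r^{-\alpha}$, with Langevin baths at the two ends. For identical masses and clamped boundaries, we prove the large-$N$ form of the heat flux, prefactor included, for every $\alpha>0$ and any friction. With a Kac factor, the mean-field law $1/N$ survives precisely for $\alpha<1/2$. The flux behaves as $\ln N/N$ at $\alpha=1/2$, as $N^{2\alpha-2}$ for $1/2<\alpha<1$, and as $(\ln N)^{-2}$ at $\alpha=1$. It tends to an explicit constant for $\alpha>1$. This corrects the estimate $N^{\alpha-1}$ previously inferred from numerical data. Without the Kac factor, the flux decays as $N^{-1/2}$ throughout $0<\alpha<1/2$, so the mean-field limit is singular. For arbitrary masses, we show that the Kac-normalized laws are upper bounds, and we give the mean-field flux in closed form.

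## I. INTRODUCTION

Harmonic chains between two heat baths are the basic solvable models of thermal transport [1,2]. With nearest-neighbor springs and identical masses, the stationary flux $J$ tends to a nonzero constant as the size $N$ grows [3]. Much less is known when the couplings decay with distance as $r^{-\alpha}$. For $\alpha\le1$ they are not summable, and they are usually divided by a Kac factor to keep the energy extensive [4]. Anharmonic chains of this kind have been explored by simulation [5,6], and harmonic chains with conservative noise through their current correlations [7].

For the purely harmonic system, analytical work has concentrated on the mean-field point $\alpha=0$. Schmidt, Kottos and Shapiro [8] treated random springs. Defaveri, Olivares and Anteneodo [9] showed that identical springs and masses give $J\sim1/N$, with or without pinning and with or without the Kac factor. They treated weakly heterogeneous masses numerically, and proposed power-law couplings as the next problem. Andreucci, Lepri, Ruffo and Trombettoni extended the mean-field solution to quantum and extensive baths [10], and then studied $\alpha>0$ numerically [11]. From the widths of the resonances they estimated $J\sim N^{\alpha-1}$ for $\alpha<1$ and $J\sim1$ for $\alpha>1$. They noted that the first estimate disagrees with their direct fits, and left the exponent undetermined.

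Here we solve this problem for the chain of Ref. [11], with both normalizations. The size dependence of $J$ is as follows. The first row is the result of Ref. [9], and the others are proved below with their prefactors.

| Range | With Kac factor | Without Kac factor |
|---|---|---|
| $\alpha=0$ | $N^{-1}$ | $N^{-1}$ |
| $0<\alpha<1/2$ | $N^{-1}$ | $N^{-1/2}$ |
| $\alpha=1/2$ | $N^{-1}\ln N$ | $N^{-1/2}\ln N$ |
| $1/2<\alpha<1$ | $N^{2\alpha-2}$ | $N^{\alpha-1}$ |
| $\alpha=1$ | $(\ln N)^{-2}$ | $(\ln N)^{-1}$ |
| $\alpha>1$ | constant | constant |

The proof does not need the individual normal modes. A sum rule gives the total weight of the even and of the odd resonances, and an exact identity shows that the two families do not overlap.

Section II defines the model. Section III derives the flux, first for identical masses and then for arbitrary ones. Section IV discusses the results.

## II. MODEL

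The Hamiltonian is

$$
\mathcal H=\sum_{n=1}^N\left(\frac{p_n^2}{2m_n}+\frac{k_nq_n^2}{2}\right)+\frac{\epsilon}{4}\sum_{n=1}^N\sum_{j\ne n}t_{|n-j|}(q_n-q_j)^2, \tag{1}
$$

with $t_r=r^{-\alpha}$, $t_0=0$ and $\epsilon=k/\tilde N$, where $k>0$. We take either $\tilde N=1$ or the Kac factor $\tilde N=S_N$, where

$$
S_N=\max_n\sum_jt_{|n-j|}\simeq
\begin{cases}2^\alpha N^{1-\alpha}/(1-\alpha),&\alpha<1,\\ 2\ln N,&\alpha=1,\\ 2\zeta(\alpha),&\alpha>1.\end{cases} \tag{2}
$$

Throughout, $\simeq$ means that the ratio tends to one, and $\asymp$ that it is bounded above and below by positive constants. The constants $C,c>0$ do not depend on $N$ or on the frequency.

We consider two boundary conditions. In the *free* chain, $k_n=k_0\ge0$. In the *clamped* chain, $k_n=k_0+\epsilon(S_N-\sum_jt_{|n-j|})$, so that all particles have the same total stiffness. The force matrix of the clamped chain is

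$$
\Phi=K-\epsilon V_N\ge0,\qquad K=k_0+\epsilon S_N,\qquad (V_N)_{nj}=t_{|n-j|}. \tag{3}
$$

At $\alpha=0$ both chains reduce to the model of Ref. [9]. The arguments below are unchanged if $k$ and $k_0$ depend on $N$ and converge, with $\lim k>0$. They therefore cover the model of Ref. [11], which is Eq. (3) with $m_n=1$, $K=2$ and $\epsilon^{-1}=\sum_{r\le N}t_r$.

Particles $1$ and $N$ are coupled to Langevin baths with friction $\gamma>0$ and temperatures $T_L$ and $T_R$:

$$
m_n\ddot q_n=-(\Phi q)_n+\delta_{n1}(\eta_L-\gamma\dot q_1)+\delta_{nN}(\eta_R-\gamma\dot q_N).
$$

The noises are independent, white and Gaussian, with intensities $2\gamma T_{L/R}$. Let $\Pi$ be the projector on sites $1$ and $N$, and set $\hat Z=\Phi-\omega^2\,\mathrm{diag}(m_n)+i\gamma\omega\Pi$ and $\hat G=\hat Z^{-1}$. With $\Delta T=T_L-T_R$, the stationary flux is [2,9]

$$
\frac J{\Delta T}=\frac1{2\pi}\int_0^\infty\mathcal T(\omega)\,d\omega,\qquad \mathcal T=4\gamma^2\omega^2|\hat G_{1N}|^2\le1. \tag{4}
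$$

## III. RESULTS

In Secs. III A–E the chain is clamped, $m_n=m$ and $\alpha>0$.

### A. Transmittance

Introduce

$$
\lambda=\frac{K-m\omega^2}{\epsilon},\qquad \beta=\frac{\gamma\omega}{\epsilon},\qquad L=\frac K\epsilon,\qquad \beta_0^2=\frac{\gamma^2K}{m\epsilon^2}.
$$

Positive frequencies correspond to $\lambda<L$, with $\beta^2=\beta_0^2(1-\lambda/L)$ and $|d\omega|=\gamma\,d\lambda/(2m\beta)$.

Let $V=V_{N-2}$ describe the interior sites, let $b=(t_1,\dots,t_{N-2})$, and let $b'$ be $b$ in reverse order. Denote by $\rho$ and $\rho_\pm$ the spectral measures of $V$ in the vectors $b$ and $(b\pm b')/\sqrt2$. Reflection symmetry gives $\rho_++\rho_-=2\rho$. Eliminating the interior sites from $\hat Z=\epsilon(\lambda-V_N+i\beta\Pi)$, we find

$$
\hat G_{11}\pm\hat G_{1N}=\frac1{\epsilon(X_\pm+i\beta)},\qquad X_\pm=\lambda-\Sigma_\pm,\qquad \Sigma_\pm=\pm t_{N-1}+\int\frac{\rho_\pm(d\lambda')}{\lambda-\lambda'}. \tag{5}
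$$

The reflection amplitudes of the even and odd channels, and that of an isolated contact, are

$$
R_\pm=\frac{X_\pm-i\beta}{X_\pm+i\beta},\qquad R_0=\frac{\lambda-i\beta}{\lambda+i\beta}.
$$

They have unit modulus for real $\omega$. Writing $\|g\|^2=\int_{-\infty}^\infty|g|^2d\omega/2\pi$ for functions of $\omega$, we have

$$
\mathcal T=\tfrac14|R_+-R_-|^2,\qquad J/\Delta T=\tfrac18\|R_+-R_-\|^2. \tag{6}
$$

Next we describe the symbol of the Toeplitz matrices $V_n$. We have $t_r=\int_0^1x^rw(dx)$ for $r\ge1$, where $w(dx)=[\ln(1/x)]^{\alpha-1}dx/[x\Gamma(\alpha)]$. In particular $\int x\,w(dx)=1$. With $z=e^{i\phi}$ and $P_x(\phi)=(1-x^2)/|1-xz|^2$, the symbol is

$$
f(\phi)=2\sum_{r\ge1}t_r\cos r\phi=\int(P_x-1)\,w(dx)=\int\frac{2x(\cos\phi-x)}{|1-xz|^2}\,w(dx). \tag{7}
$$

Thus $f$ is integrable, has zero mean, and decreases strictly on $(0,\pi]$ to $f(\pi)>-2$. For $\alpha\le1$ it diverges at the origin. For $\alpha<1$,

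$$
f(\phi)\simeq c_\alpha\phi^{\alpha-1}\quad(\phi\to0^+),\qquad c_\alpha=2\Gamma(1-\alpha)\sin(\pi\alpha/2).
$$

We write $\mathrm{av}[\cdot]$ for the average over $\phi$, and use the following classical facts [12]. Let $h\ge0$ be an even integrable weight with integrable logarithm. Its monic orthogonal polynomials $U_n(z)$ have real coefficients and no zeros on $|z|=1$. The norm $E_n[h]=\mathrm{av}[h|U_n|^2]$ is the minimum over all monic polynomials of degree $n$. It equals the ratio of the Toeplitz determinants of $h$ of orders $n+1$ and $n$. With $U_n^*(z)=z^nU_n(1/z)$,

$$
U_{n+1}=zU_n-a_nU_n^*,\qquad E_{n+1}=(1-a_n^2)E_n,\qquad E_n\downarrow\exp\mathrm{av}[\ln h]. \tag{8}
$$

In particular, for $y\ge-f(\pi)$, the Schur complement of $y+V$ in $y+V_{N-1}$ gives

$$
M(y):=\int\frac{\rho(d\lambda)}{\lambda+y}=y-E_{N-2}[y+f]. \tag{9}
$$

Since $M$ decreases and $M(-f(\pi))<2$, it follows that

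$$
|\Sigma_\pm(\lambda)|\le5\qquad\text{for }\lambda\le f(\pi). \tag{10}
$$

### B. Separation of even and odd resonances

Let $\lambda=f(\theta)$ with $0<\theta<\pi$, and exclude the finitely many eigenvalues of $V$. Put $d_x=|1-xe^{i\theta}|$. By Eq. (7), the weight

$$
h(\phi)=\frac{f(\phi)-\lambda}{2(\cos\phi-\cos\theta)}=\int\frac{xP_x(\phi)}{d_x^2}\,w(dx) \tag{11}
$$

is integrable and bounded away from zero. Dividing out the zeros of $f-\lambda$ is a familiar device for Toeplitz eigenvalue problems [13,14]. Here we use it to compute $X_\pm$ at finite $N$.

For this weight set $E=E_{N-1}$, $a=a_{N-1}$, $\nu=(N-1)/2$ and $F(\phi)=e^{-i\nu\phi}U_{N-1}(z)$. Define

$$
F_\pm=F\pm\bar F,\qquad H_\pm=e^{-i(\nu+1)\phi}(zU_N\pm U_N^*)=zF\pm\bar z\bar F\mp aF_\pm,
$$

where the last equality follows from Eq. (8). We identify the sites $1,\dots,N$ with the Fourier indices $-\nu,\dots,\nu$. By orthogonality, the Fourier coefficients of $hH_\pm$ vanish at all these indices. Those of $hF_\pm$ vanish at the interior indices and equal $E$ at the index $\nu$.

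We have $F_\pm(\theta)\ne0$, since otherwise $F_\pm/(\cos\phi-\cos\theta)$ would be an eigenvector of $V$ with eigenvalue $\lambda$. Put $\xi_\pm=H_\pm(\theta)/F_\pm(\theta)$. The function $H_\pm-\xi_\pm F_\pm$ vanishes at $\phi=\theta$ and $\phi=-\theta$. It therefore equals $2(\cos\phi-\cos\theta)v(\phi)$, where $v$ represents a vector of parity $\pm$ with $v_N=1$. Moreover,

$$
(\lambda-f)v=-h(H_\pm-\xi_\pm F_\pm).
$$

Hence $(\lambda-V_N)v$ vanishes on the interior sites and equals $E\xi_\pm$ at site $N$. This identifies the Schur complement as $X_\pm=E\xi_\pm$. With $\chi=\arg F(\theta)$, we obtain the exact identities

$$
X_+=E(\cos\theta-a-\sin\theta\tan\chi),\qquad X_-=E(\cos\theta+a+\sin\theta\cot\chi). \tag{12}
$$

The same phase enters through a tangent and a cotangent, so the two channels cannot resonate together.

To make this quantitative, we bound $E_n[h]$ for $n\ge1$. The trial polynomial $z^{n-1}(z-1)$ gives an upper bound. Applying Eq. (8) to each $P_x$, whose geometric mean is $1-x^2$, gives a lower bound:

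$$
\int\frac{x(1-x^2)}{d_x^2}\,w(dx)\le E_n\le\int\frac{2x(1-x)}{d_x^2}\,w(dx).
$$

Now $1-x\le d_x$ and $|1-e^{i\theta}|\le2d_x$. The two bounds differ by $\int x(1-x)^2d_x^{-2}\,w(dx)\le1$. By Eq. (7), the upper bound exceeds $\lambda$ by $\int x|1-e^{i\theta}|^2d_x^{-2}\,w(dx)\in[0,4]$. Consequently,

$$
|E-\lambda|\le4,\qquad E\,|1-e^{i\theta}|\le4,\qquad Ea^2=E_{N-1}-E_N\le1.
$$

At least one of $|\tan\chi|$ and $|\cot\chi|$ does not exceed one. Equation (12) then gives

$$
\min\big(|\Sigma_+(\lambda)|,|\Sigma_-(\lambda)|\big)\le12+\sqrt{|\lambda|+4}. \tag{13}
$$

For $\alpha\le1$ the values $f(\theta)$ cover all $\lambda>f(\pi)$. Together with Eq. (10), this proves Eq. (13) for almost every real $\lambda$, uniformly in $N$.

### C. Heat flux for $0<\alpha\le1$

Define

$$
D(\lambda)=\lambda^2+\beta_0^2\Big(1-\frac\lambda L\Big)=(\lambda-\lambda_1)(\lambda-\lambda_2),\qquad Q_\pm=\int\frac{d\rho_\pm}{D},\qquad Q=\int\frac{d\rho}{D}.
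$$

We first derive a sum rule, of the kind used in network theory [15]. Continue $R_\pm$ as a rational function of $s=i\omega$. For $\mathrm{Re}\,s>0$, the quantity $s/(\epsilon X_\pm)$ is a diagonal element of $(ms+\Phi/s)^{-1}$ in the parity basis, so its real part is positive. Hence $R_\pm$ is analytic and bounded by one for $\mathrm{Re}\,s\ge0$.

On the imaginary axis, $|R_\pm-R_0|^2=2\,\mathrm{Re}(1-R_\pm/R_0)$, and $1-R_\pm/R_0=O(s^{-3})$ at infinity. We close the contour to the right. The only poles are the zeros $s_j=\epsilon\lambda_j/\gamma$ of $ms^2-\gamma s+K$. At these points $\lambda=\lambda_j$ and $R_\pm=-u_j/(1-u_j)$, where $u_j=\Sigma_\pm(\lambda_j)/(2\lambda_j)$. Using $\Sigma_\pm(\lambda_1)-\Sigma_\pm(\lambda_2)=(\lambda_2-\lambda_1)Q_\pm$, we get

$$
\|R_\pm-R_0\|^2=\frac{4\gamma}{m}\,\frac{s_1R_\pm(s_1)-s_2R_\pm(s_2)}{s_1-s_2}=\frac{2\gamma}{m}\,\frac{Q_\pm+2u_1u_2}{(1-u_1)(1-u_2)}. \tag{14}
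$$

The case of a double root follows by continuity.

With either normalization, $\epsilon\le k\le K$. Therefore $\beta_0^2\ge cS_N\to\infty$ and $L\ge c\beta_0$. Treating $\lambda\le L/2$ and $L/2<\lambda\le L$ separately gives

$$
D(\lambda)\asymp\lambda^2+\beta_0^2,\qquad|\lambda-\lambda_j|\asymp|\lambda|+\beta_0\qquad(\lambda\le L). \tag{15}
$$

The second relation follows from the first because $|\lambda_j|\le C\beta_0$. The spectrum of $V$ lies in this range of $\lambda$.

Two further estimates are needed. First, let $e$ be the unit vector at the first interior site. The Cauchy–Schwarz inequality gives $1=\langle b,e\rangle^2\le Q\,\langle e,D(V)e\rangle\le Q(\beta_0^2+S_N)$. Hence

$$
Q\ge c\beta_0^{-2}. \tag{16}
$$

Second, put $\psi(v)=v-\ln(1+v)$, so that $0\le\psi(v)\le\min(|v|,v^2)$ for $v\ge-1/2$. Equations (8) and (9) imply, for $y\ge4$,

$$
M(y)/y\le-\ln[1-M(y)/y]\le\mathrm{av}[\psi(f/y)]. \tag{17}
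$$

By dominated convergence, $M(y)\to0$ as $y\to\infty$, uniformly in $N$. By Eq. (15), both $|\Sigma_\pm(\lambda_j)|$ and $|\Sigma_\pm(i\beta_0)|$ are at most $t_{N-1}+CM(\beta_0)$, and so they tend to zero. Thus $u_j=o(1/\beta_0)$, and Eqs. (14) and (16) yield

$$
\|R_\pm-R_0\|^2=\frac{2\gamma}{m}Q_\pm+o(Q). \tag{18}
$$

It remains to control the interference between the channels. Let $\Omega_\pm$ be the set of frequencies where $|\Sigma_\pm|\le|\Sigma_\mp|$. On this set, Eq. (13) gives $|\Sigma_\pm|\le CD^{1/4}\le\sqrt D/2$ for large $N$. Therefore

$$
|R_\pm-R_0|=\frac{2|\beta\,\Sigma_\pm|}{\sqrt D\,|X_\pm+i\beta|}\le\frac{4|\beta\,\Sigma_\pm|}{D}.
$$

On $\Omega_\pm$ we also have $\Sigma_\pm^2/\sqrt D\le C\Sigma_\pm^2/(\Sigma_\pm^2+\beta_0)$. Changing variables to $\lambda$ and using $|\beta|\le\sqrt D$, we find

$$
\int_{\Omega_\pm}|R_\pm-R_0|^2d\omega\le C\int_{-\infty}^\infty\frac{\Sigma_\pm^2}{\Sigma_\pm^2+\beta_0}\,\frac{d\lambda}{\lambda^2+\beta_0^2}=\frac{C\pi}{\beta_0}\,\mathrm{Re}\,\frac{i\sigma}{\sqrt{\beta_0}+i\sigma},
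$$

where $\sigma=\Sigma_\pm(i\beta_0)$. The equality is Poisson's formula for $i\Sigma_\pm/(\sqrt{\beta_0}+i\Sigma_\pm)$. This function is bounded and analytic in the upper half-plane, where $\mathrm{Im}\,\Sigma_\pm\le0$.

Since $|\mathrm{Im}\,\sigma|\le C\beta_0Q$ and $\sigma\to0$, the right-hand side is at most $C(Q\beta_0^{-1/2}+|\sigma|^2\beta_0^{-2})=o(Q)$. The sets $\Omega_+$ and $\Omega_-$ cover all frequencies. Applying the Cauchy–Schwarz inequality on each of them, with Eq. (18), shows that the scalar product of $R_+-R_0$ and $R_--R_0$ is $o(Q)$.

Equations (6) and (18) now give, for $0<\alpha\le1$ and either normalization,

$$
\boxed{\ \frac J{\Delta T}\simeq\frac{\gamma}{2m}\,Q=\frac\gamma{2m}\,\big\langle b,\,D(V)^{-1}b\big\rangle.\ } \tag{19}
$$

### D. Dependence on the system size

We evaluate $Q$ in three cases.

**(i) Kac factor and $0<\alpha<1/2$.** Represent vectors isometrically as step functions on $[0,1]$, and put $k_\alpha=2^{-\alpha}(1-\alpha)k$. Since $2\alpha<1$, the matrix $\epsilon V$ converges in Hilbert–Schmidt norm to the operator $\mathcal V$ with kernel $k_\alpha|x-x'|^{-\alpha}$. Likewise, $\sqrt N\epsilon b$ converges in $L^2$ to $g(x)=k_\alpha x^{-\alpha}$. The polynomial $v^2+\gamma^2(K-v)/m$ is positive for $v\le K$, so

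$$
NQ\to\big\langle g,\,[\mathcal V^2+\gamma^2(K-\mathcal V)/m]^{-1}g\big\rangle .
$$

For $n\ge2$, write $\mathrm{tr}\,\mathcal V^n$ as an integral over $n$ points. Single out the largest point, $\ell$, and rescale the others by $\ell$. After a reflection of the interval, this gives

$$
\mathrm{tr}\,\mathcal V^n=n\int_0^1\ell^{\,n(1-\alpha)-1}d\ell\;\langle g,\mathcal V^{n-2}g\rangle=\frac{\langle g,\mathcal V^{n-2}g\rangle}{1-\alpha}.
$$

Polynomial approximation extends this identity to continuous functions of $\mathcal V$. In terms of the eigenvalues $v_j$ of $\mathcal V$, which are square summable,

$$
\boxed{\ \frac J{\Delta T}\simeq\frac{(1-\alpha)\gamma}{2mN}\sum_j\frac{v_j^2}{v_j^2+\gamma^2(k+k_0-v_j)/m}.\ } \tag{20}
$$

At $\alpha=0$ the only nonzero eigenvalue is $k$, and Eq. (20) becomes the Kac-normalized result of Ref. [9].

**(ii) Either normalization and $1/2<\alpha\le1$, or Kac factor and $\alpha=1/2$.** The function $\beta_0^2/D$ is bounded on the spectrum of $V$ and equals $1+O(\delta)$ for $|\lambda|\le\delta\beta_0$. Hence $Q\simeq\langle b,b\rangle/\beta_0^2$, provided that $\rho(\lambda>\delta\beta_0)=o(\langle b,b\rangle)$ for each $\delta>0$.

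To check this, let $b^{(n)}$ retain only the first $n$ components of $b$. Since $V+2\ge0$, Markov's inequality gives

$$
\rho(\lambda>\delta\beta_0)\le2\sum_{n<r\le N-2}t_r^2+\frac{2\langle b^{(n)},(V+2)b^{(n)}\rangle}{\delta\beta_0}.
$$

For $\alpha>1/2$, let $N\to\infty$ and then $n\to\infty$. For $\alpha=1/2$, take $n=N-2$. Then $\langle b,Vb\rangle=O(\sqrt N)$, because $\sum_{i<j}[i(j-i)]^{-1/2}$ is bounded in $j$. With the Kac factor $\beta_0\asymp\sqrt N$, so the bound is $O(1)$, whereas $\langle b,b\rangle\simeq\ln N$.

Thus $J/\Delta T\simeq\epsilon^2\langle b,b\rangle/(2\gamma K)$. With the Kac factor, this reads

$$
\boxed{\ \frac J{\Delta T}\simeq\frac{k^2}{2\gamma(k+k_0)}\times
\begin{cases}\ln N/(8N),&\alpha=1/2,\\[2pt] 4^{-\alpha}(1-\alpha)^2\zeta(2\alpha)\,N^{2\alpha-2},&1/2<\alpha<1,\\[2pt] \pi^2/(24\ln^2N),&\alpha=1.\end{cases}\ } \tag{21}
$$

Without it,

$$
\boxed{\ \frac J{\Delta T}\simeq\frac{k\,\zeta(2\alpha)}{2\gamma S_N},\qquad 1/2<\alpha\le1.\ } \tag{22}
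$$

**(iii) No Kac factor and $0<\alpha\le1/2$.** Now $\beta_0^2\simeq\gamma^2S_N/(mk)$ and $\lambda_{1,2}/\beta_0\to\pm i$. We first find $M(y)$ for $y\asymp\beta_0$.

Put $n=N-2$ and $f_n(\phi)=2\sum_{r<n}(1-r/n)t_r\cos r\phi$. Hadamard's inequality in a discrete Fourier basis gives

$$
E_n[y+f]^n\le\det(y+V_n)\le\prod_{l=1}^n\big[y+f_n(\phi+2\pi l/n)\big].
$$

Taking logarithms and averaging over $\phi$ complements Eq. (17):

$$
\mathrm{av}[\psi(f_n/y)]\le-\ln[1-M(y)/y]\le\mathrm{av}[\psi(f/y)]. \tag{23}
$$

The coefficients $\min(r/n,1)\,t_r$ of $f-f_n$ increase to $n^{-\alpha}$ and then decrease to zero. Summation by parts therefore gives $|f-f_n|\le Cn^{-\alpha}/|\phi|$. In particular, $f_n\simeq c_\alpha\phi^{\alpha-1}$ for $1/N\ll\phi\ll1$.

Set $\mu=1/(1-\alpha)$ and $\ell=y^\mu\asymp\sqrt N$. For $\alpha<1/2$, substitute $\phi=\xi/\ell$ in Eq. (23). Dominated convergence on the right and Fatou's lemma on the left give

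$$
\frac{\ell M(y)}y\to\frac1\pi\int_0^\infty\psi(c_\alpha\xi^{\alpha-1})\,d\xi=\frac{c_\alpha^\mu}{\sin[\pi(\mu-1)]}.
$$

For $\alpha=1/2$, the ranges $\phi<A/\ell$ and $\phi>1/A$ contribute $O(y^{-2})$ for each fixed $A$. In between, $\psi(f/y)$ and $\psi(f_n/y)$ both equal $\pi/(y^2\phi)$, with a relative error that vanishes as $N\to\infty$ and then $A\to\infty$. Hence $M(y)\simeq2\ln y/y$.

In both cases, $M(\beta_0v)/M(\beta_0)\to v^{1-\mu}$ for every $v>0$. By the integral in Eq. (9), these analytic functions of $v$ are uniformly bounded, for large $N$, on compact subsets of $\mathbb C\setminus(-\infty,0]$. Vitali's theorem extends the convergence, locally uniformly, to that domain. Thus

$$
Q=\frac{M(-\lambda_1)-M(-\lambda_2)}{\lambda_1-\lambda_2}\simeq\frac{M(\beta_0)}{\beta_0}\sin\frac{\pi(\mu-1)}2 .
$$

Substituting in Eq. (19), we obtain

$$
\boxed{\ \frac J{\Delta T}\simeq
\begin{cases}\dfrac{\gamma}{4m\sin(\pi\mu/2)}\left(\dfrac{c_\alpha^2\,mk}{\gamma^2S_N}\right)^{\mu/2}\propto N^{-1/2},&0<\alpha<1/2,\\[12pt] \dfrac{k\ln N}{8\gamma\sqrt{2N}},&\alpha=1/2.\end{cases}\ } \tag{24}
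$$

### E. Heat flux for $\alpha>1$

Here $\epsilon$, $K$ and $L$ have finite positive limits, and $f$ is continuous. We write Eq. (4) as

$$
\frac J{\Delta T}=\frac{\gamma}{4\pi m}\int_{-\infty}^L\mathcal T\,\frac{d\lambda}{\beta}.
$$

The integrand is at most $C(L-\lambda)^{-1/2}$, and Eq. (10) makes it $O(|\lambda|^{-7/2})$ as $\lambda\to-\infty$. Both bounds are uniform in $N$.

For real or complex $\lambda$ outside the band $[f(\pi),f(0)]$, the vector $(\lambda-V)^{-1}b$ converges in $\ell^2$, while $b'$ tends weakly to zero. Hence $\Sigma_+-\Sigma_-\to0$, and frequencies outside the band do not contribute. Applying Eq. (8) to the weight $\lambda-f$ for $\lambda>f(0)$, and then Vitali's theorem, gives

$$
X_\pm(\lambda)\to X(\lambda)=\exp\mathrm{av}[\ln(\lambda-f)]
$$

off the band. At a point $\lambda=f(\theta)$ inside the band, the boundary value is

$$
X(\lambda+i0)=\mathcal Ee^{i\theta},\qquad\mathcal E(\lambda)=\exp\mathrm{av}\big[\ln|f-\lambda|\big].
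$$

Since $\mathrm{av}[\ln|2\cos\phi-2\cos\theta|]=0$, Eq. (8) also gives $E\to\mathcal E$ and $a\to0$ in Eq. (12).

We now justify averaging over the phase $\chi$. Such an average is standard for nearest neighbors [16], and the argument below is in the spirit of Ref. [17]. The function $Y_N=(X_+-i)/(X_++i)$ is analytic and bounded by one in the upper half-plane, where it converges to $Y=(X-i)/(X+i)$. Poisson kernels span a dense subspace of $L^1(\mathbb R)$. Hence $Y_N^j\to Y^j$ weakly on the real axis for every $j\ge0$.

As $|Y_N|=1$ on the real axis, these moments determine its limiting distribution. By polynomial approximation, any bounded continuous function of $\lambda$ and $X_+\in\mathbb R\cup\{\infty\}$ may be replaced, under the integral, by its average over the Cauchy law of center $\mathcal E\cos\theta$ and width $\mathcal E\sin\theta$. By Eq. (12), this amounts to taking $\chi$ uniform modulo $\pi$.

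With $E=\mathcal E$ and $a=0$, Eq. (12) shows that $R_+$ and $R_-$ are the images of $e^{-2i\chi}$ and $-e^{-2i\chi}$ under one automorphism of the unit disk. This map sends $0$ to $\varrho=(\mathcal Ee^{i\theta}-i\beta)/(\mathcal Ee^{i\theta}+i\beta)$. Its $j$th Taylor coefficient, for $j\ge1$, has modulus $(1-|\varrho|^2)|\varrho|^{j-1}$. Only odd $j$ contribute to $R_+-R_-$, so the averaged transmittance is

$$
\frac{1-|\varrho|^2}{1+|\varrho|^2}=\frac{2\beta\mathcal E\sin\theta}{\mathcal E^2+\beta^2}.
$$

Therefore, with $\beta$ evaluated at the limiting values of $\epsilon$ and $K$,

$$
\boxed{\ \lim_{N\to\infty}\frac J{\Delta T}=\frac{\gamma}{2\pi m}\int_0^\pi\frac{\mathcal E\sin\theta}{\mathcal E^2+\beta^2}\,|f'(\theta)|\,d\theta>0.\ } \tag{25}
$$

Inserting $f=2\cos\phi$, for which $\mathcal E=1$, reproduces the nearest-neighbor flux [3,16].

### F. Arbitrary masses

We now allow any masses in a fixed interval $[m_-,m_+]$ with $m_->0$, and either boundary condition. As before, $s=i\omega$.

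**(i) An upper bound.** Let $A(s)=m_1s^2+\gamma s+\Phi_{11}$, let $v=(\Phi_{j1})_{j\ne1}$, and let $\hat Z'$ be $\hat Z$ with site 1 removed. Put $R=1-2\gamma s\hat G_{11}$ and $R_0=A(-s)/A(s)$.

The identity $\mathrm{Im}\,\hat G_{11}=-\gamma\omega(|\hat G_{11}|^2+|\hat G_{1N}|^2)$ gives $\mathcal T=1-|R|^2$. Using $\hat G_{11}^{-1}=A-v^T\hat Z'^{-1}v$, we find

$$
\mathcal T\le2\,\mathrm{Re}\Big(1-\frac R{R_0}\Big),\qquad 1-\frac R{R_0}=\frac{2\gamma s\,\hat G_{11}\,v^T\hat Z'^{-1}v}{A(-s)}.
$$

The rational function $R$ has no poles for $\mathrm{Re}\,s\ge0$. We can therefore shift the integration line to $\mathrm{Re}\,s=\delta$, where $2\delta$ is the smallest real part of a zero of $A(-s)$. On this line the Hermitian part of $\hat Z/s$ is at least $m_-\delta$. So $\hat G$ and $\hat Z'^{-1}$ have norm at most $1/(m_-\delta|s|)$, and $J/\Delta T\le C\sum_{j\ne1}\Phi_{j1}^2$.

With the Kac factor, $k/2\le\Phi_{11}\le k+k_0$, so the constant is uniform in $N$ and in the masses:

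$$
\frac J{\Delta T}\le\frac{C}{S_N^2}\sum_{r<N}r^{-2\alpha}. \tag{26}
$$

For every $\alpha$, the right-hand side has the same order as the flux of the ordered clamped chain.

**(ii) The momentum-conserving chain.** Take the free chain with $k_0=0$, the Kac factor and $\alpha<1/2$. The vector $u=(1,\dots,1)/\sqrt N$ is a zero mode of $\Phi$. All couplings exceed $c/N$, so $\Phi\ge c$ on the orthogonal complement of $u$.

Set $\omega=x/N$ with $x>0$ fixed, and let $\bar m$ be the mean mass. The matrix $B=\hat Z-\Phi$ has norm $O(1/N)$, the vector $Bu$ has norm $O(N^{-3/2})$, and $u^TBu=(2i\gamma x-\bar mx^2)/N^2$. Eliminating the complement of $u$ changes $u^TBu$ by $O(N^{-3})$ and gives

$$
\hat G_{1N}\simeq\frac{N}{2i\gamma x-\bar mx^2},\qquad\mathcal T\simeq\frac1{1+(\bar mx/2\gamma)^2}.
$$

Fatou's lemma and Eq. (26) now yield

$$
[1-o(1)]\,\frac{\gamma}{2\bar mN}\le\frac J{\Delta T}\le\frac CN. \tag{27}
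$$

Thus the $1/N$ law holds for any arrangement of the masses when $\alpha<1/2$.

**(iii) The mean-field flux.** At $\alpha=0$, with either normalization, define

$$
K'=k_0+N\epsilon,\qquad A_n=m_ns^2+K'+\gamma s(\delta_{n1}+\delta_{nN}),\qquad\Lambda(s)=1-\epsilon\sum_nA_n^{-1}.
$$

Then $\hat G_{1N}=\epsilon/(A_1A_N\Lambda)$, as in Ref. [9]. For real $\omega$ we have $\mathrm{Im}\,\Lambda=\epsilon\gamma\omega(|A_1|^{-2}+|A_N|^{-2})$. It follows that

$$
\mathcal T=\frac{4\gamma\epsilon}{W}\,\mathrm{Re}\frac s\Lambda,\qquad W(s)=(m_1s^2+K')^2+(m_Ns^2+K')^2-2\gamma^2s^2.
$$

The function $s/\Lambda=s(1+\epsilon\sum_{n,j}\hat G_{nj})$ is analytic for $\mathrm{Re}\,s>0$. It has no poles on the imaginary axis either, because $\mathrm{Im}\,\Lambda\ne0$ for $\omega\ne0$, and $\Lambda$ has at most a simple zero at $s=0$. Closing the contour around the two zeros $s_1,s_2$ of $W$ in the right half-plane gives, for every $N$ and all masses,

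$$
\boxed{\ \frac J{\Delta T}=\frac{\gamma\epsilon}{m_1^2+m_N^2}\,\frac{\Lambda(s_2)^{-1}-\Lambda(s_1)^{-1}}{s_1^2-s_2^2}.\ } \tag{28}
$$

For a double zero, the quotient is understood as a limit.

Suppose that the Kac factor is used, that $m_1$ and $m_N$ are fixed, and that the distribution of the masses converges. Then $N\epsilon\to k$, and $\Lambda(s)$ tends to $1-k\langle(k+k_0+ms^2)^{-1}\rangle$, where the average is over the limiting distribution. This function has no zeros for $\mathrm{Re}\,s>0$. Equation (28) therefore gives the limit of $NJ$ explicitly, with no smallness assumption on the heterogeneity.

## IV. FINAL COMMENTS

We have determined the asymptotic heat flux of the ordered clamped chain for every $\alpha>0$. In the notation $\sigma=\alpha-1$ of Ref. [11], the Kac-normalized flux decays with exponent $\min(1,2|\sigma|)$ for $-1<\sigma<0$, with a logarithmic correction at $\sigma=-1/2$. This replaces the estimate $|\sigma|$. Equation (25) confirms the ballistic behavior proposed there for $\sigma>0$ and gives the limiting flux.

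With the Kac factor, the change at $\alpha=1/2$ reflects the square summability of the couplings. Below this value, the collective modes of the whole chain carry the heat, as Eq. (20) shows. Above it, the leading flux is set by the springs that join each thermostatted particle to nearby sites. A threshold at the same exponent is known for relaxation times in isolated long-range lattices [18]. In Eqs. (21) and (22) the flux is proportional to $1/\gamma$ however small the fixed friction is. The weak-coupling and large-size limits therefore do not commute, in line with the failure of perturbation theory observed in Ref. [11].

The insensitivity to the Kac factor found in Ref. [9] is special to $\alpha=0$. Without that factor, any small positive $\alpha$ changes the law from $N^{-1}$ to $N^{-1/2}$, with a prefactor that vanishes as $\alpha\to0$.

For free boundaries or unequal masses at $\alpha>0$, our results are the bounds (26) and (27). The exact asymptotics in those cases remain open, as does the temperature profile.
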